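# Counting cycles at every density: degree conditions, spectral conditions and the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li recently found the optimal range of spectral supersaturation for cliques and odd cycles just above the Turán threshold, and asked for counts at arbitrary density. We obtain sharp counts of cycles at every density under degree conditions and under a Laplacian eigenvalue condition.

Our main theorem solves the Gan–Loh–Sudakov problem for closed walks of every length $m\ge m_0$, exactly and for all $n$ and $d$. Write $n=kd+r$ with $0\le r<d$. An $n$-vertex graph with maximum degree $d$ has at most $kd^m+r^m$ closed walks of odd length $m$. For even $m$, the sharp bound is the sum of the $m$-th powers of the sides of the squares into which the Euclidean algorithm cuts an $n\times d$ rectangle. The resulting density function has a corner at every rational number.

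We deduce the asymptotically minimum number of long odd cycles in graphs of given minimum degree. Under a bound on the algebraic connectivity, we prove the same sharp estimate for every odd length.

## 1 Introduction

Supersaturation asks how many copies of a graph must appear in a host that is too dense to avoid it. For cliques, the answer is known asymptotically at every edge density, by work of Razborov [18], Nikiforov [15] and Reiher [19].

Much less is known for odd cycles. Mubayi [14] and Pikhurko and Yilma [17] found exact counts when the number of edges exceeds $n^2/4$ by $O(n)$. Bennett, Dudek, Lidický and Pikhurko [1] found the minimum density of $C_5$ at the Turán densities $1-1/k$, and gave a construction for the other densities. Im, Kim and Yang [8] recently proved a Goodman-type bound for all odd cycles in the dense regime, which is attained at the Turán densities.

A parallel line of work replaces the edge count by a degree condition. Lo [11] studied the minimum number of cliques at given minimum degree. Gan, Loh and Sudakov [7] studied the maximum number at given maximum degree, and Chase [3] proved their conjecture.

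### 1.1 Spectral supersaturation problems

Bollobás and Nikiforov [2] bounded the number of cliques from below in terms of the spectral radius $\lambda(G)$. Ning and Zhai [16] obtained the exact count of triangles at the Turán threshold, and asked what happens for Laplacian eigenvalues. Fang, Li, Lin and Ma [5] treated all color-critical graphs. Chen and Li [4] determined the optimal range of their theorem for cliques and odd cycles. That range has $\lambda(G)$ within $O(n^{-1/2})$ of the threshold, and Chen and Li asked for counts at arbitrary spectral density.

For regular hosts, the edge, degree and spectral conditions coincide. We determine both extremes of the number of long cycles in this setting, at every density.

### 1.2 Main results

Let $A$ be the adjacency matrix of an $n$-vertex graph $G$. Then $G$ has $\operatorname{tr}(A^m)/(2m)+O_m(n^{m-1})$ copies of $C_m$, so we state our results for $\operatorname{tr}A^m$. Given integers $n\ge d\ge1$, write
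$$n=kd+r,\qquad 0\le r<d.$$

Cut a largest square off an $a\times b$ rectangle, and repeat with the remaining rectangle. Let $F(a,b)$ be the sum of the $m$-th powers of the sides of these squares. Thus
$$F(a,b)=F(b,a),\qquad F(a,0)=0,\qquad F(a+b,b)=F(a,b)+b^m.$$
For example, $F(13,5)=2\cdot5^m+3^m+2^m+2$.

**Theorem 1.1.** *There is an absolute constant $m_0$ such that the following holds for all $m\ge m_0$ and $n\ge d\ge1$. If $A$ is a symmetric $n\times n$ zero-one matrix with row sums at most $d$, then*
$$\operatorname{tr}A^m\le\begin{cases}kd^m+r^m,&m\text{ odd},\\ F(n,d),&m\text{ even}.\end{cases}$$
*Both bounds are attained for all $n$ and $d$.*

The extremal matrices may have ones on the diagonal. Deleting these changes the trace by $O_m(n^{m-1})$, so Theorem 1.1 gives the asymptotically maximum number of long cycles at every linear maximum degree.

Let $a(G)$ be the algebraic connectivity of $G$, that is, its second smallest Laplacian eigenvalue.

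**Theorem 1.2.** *Let $m\ge3$ be odd, let $1\le d\le n/2$, and let $G$ be an $n$-vertex graph. Suppose that either*

1. *$a(G)\ge n-d$, or*
2. *$G$ has minimum degree at least $n-d$, and $m\ge m_0$.*

*Then*
$$\operatorname{tr}A^m\ \ge\ (n-d)^m-(k-1)d^m-r^m.$$
*In both cases the bound is asymptotically best possible for every value of $d/n$.*

Table 1 summarizes the consequences for almost regular graphs. The minimum for even $m$ is classical and is attained by random graphs.

| | Minimum | Maximum |
|---|---|---|
| $m$ odd | $\gamma^m-(k-1)q^m-(1-kq)^m$ if $\gamma\ge\frac12$, and $0$ otherwise | $j\gamma^m+(1-j\gamma)^m$ |
| $m$ even | $\gamma^m$ | $F(1,\gamma)$ |

*Table 1: The extremes of $\operatorname{tr}(A^m)/n^m$ for $m\ge m_0$, when all degrees are $(\gamma+o(1))n$. Here $q=1-\gamma$, $k=\lfloor1/q\rfloor$ and $j=\lfloor1/\gamma\rfloor$.*

**Remark.** The function $F(1,\gamma)$ has a corner at every rational $\gamma\in(0,1)$. Indeed, near such a point it equals a polynomial plus $F(a,b)$, where $(a,b)$ is an invertible linear image of $(1,\gamma)$ that crosses the diagonal. Near the diagonal, $F(a,b)=\min(a,b)^m+O(|a-b|^{m-1})$.

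We have not computed $m_0$. Both hypotheses of Theorem 1.2 are stronger than $\lambda(G)\ge n-d$, so we do not settle the question of Chen and Li for irregular hosts.

### 1.3 Proof overview and organization

**Proof overview.** Scale so that $d=1$ and $n=k+\theta$. A near-extremal graph has $k$ singular values close to $1$. We show that its distance from a union of $k$ regular components and a remainder is at most a constant times the total deficit of these singular values. The constant does not depend on $k$.

When $\theta$ is not close to $1$, this deficit outweighs any change in the rest of the spectrum. When $\theta$ is close to $1$, the comparison is decided at second order, as in [4]. Finally, complementing inside a component performs one step of the Euclidean algorithm. For odd $m$ the process stops there, while for even $m$ it repeats.

**Organization.** Section 2 contains the tools and constructions, and Section 3 contains three stability lemmas. We prove Theorem 1.1 in Section 4 and Theorem 1.2 in Section 5. Section 6 lists open problems.

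## 2 Preliminaries

We use two published results. Here $J$ denotes the all-ones matrix or kernel.

**Theorem 2.1** (Chase [3]). *A graph on $kd+r$ vertices, where $0\le r<d$, with maximum degree at most $d-1$ has at most $k\binom d3+\binom r3$ triangles.*

Replacing vertices by large cliques, we obtain
$$\operatorname{tr}U^3\le kd^3+r^3\tag{1}$$
for every symmetric $n\times n$ zero-one matrix $U$ with unit diagonal and row sums at most $d$.

**Theorem 2.2** (Kim–Lee [9]). *If $m\ge 3$ is odd and $G$ has average degree $\bar d$, then*
$$\operatorname{tr}A^m+\operatorname{tr}(J-A)^m\ge\bar d^{\,m}+(n-\bar d)^m.$$

### 2.1 Sharp constructions

**Example 2.3.** For odd $m$, the direct sum of $k$ copies of $J_d$ and one copy of $J_r$ attains the bound in Theorem 1.1.

For even $m$, define a matrix $E(n,d)$ with row sums $d$ as follows. Put $E(n,0)=0$, and for $d\geq1$ put
$$E(n,d)=\begin{cases}J_d\oplus E(n-d,d),&n\ge2d,\\ J_n-E(n,n-d),&d\le n<2d.\end{cases}$$
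By induction, $\operatorname{tr}E(n,d)^m=F(n,d)$. In the second case, this follows from
$$d^m-(n-d)^m+F(n,n-d)=d^m+F(d,n-d)=F(n,d).$$
A continued-fraction construction of this kind appears in work of Lovász and Szegedy [12] on finitely forcible graphons.

**Example 2.4.** Suppose that $d+r$ is even. Let $G$ be the join of $k-1$ independent sets of size $d$ and an $r$-regular bipartite graph $B$ on $d+r$ vertices. This is the regular member of the families in [1, 11].

For odd $m$, the graph $G$ gives equality in the bound of Theorem 1.2, and $J-A$ gives equality in Theorem 1.1. If $B$ is quasirandom between its two sides, then $a(G)=n-d-o(n)$. Since the bound is continuous in $d/n$, this proves the sharpness claims in Theorem 1.2.

### 2.2 The tiling function

**Lemma 2.5.** *If $m\ge24$, $x,y\ge0$ and $x+y\le1$, then $F(1,x)+F(1,y)\le F(1,x+y)$.*

*Proof.* Let $F_j$ count only the first $j$ squares. It is symmetric, continuous, piecewise polynomial and homogeneous of degree $m$. Comparing areas gives $F_j(a,b)\le ab\min(a,b)^{m-2}$. We claim that, wherever the derivative exists,
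$$0\le\partial_1F_j(a,b)\le mb\min(a,b)^{m-2}.\tag{2}$$

We use induction on $j$. For $a>b$, we have $\partial_1F_j(a,b)=\partial_1F_{j-1}(a-b,b)\ge0$. For $a<b$, we have
$$\partial_1F_j(a,b)=ma^{m-1}+(\partial_1-\partial_2)F_{j-1}(a,b-a)\ge0.$$
So both partial derivatives are nonnegative. Euler's identity now gives $a\,\partial_1F_j\le mF_j$, which proves (2).

Let $1/(i+1)<b<1/i$, and put $c=1-ib$. For $j>i$, we have $F_j(1,b)=ib^m+F_{j-i}(c,b)$. By (2) and $ib\ge1/2$,
$$\frac{\mathrm d}{\mathrm db}F_j(1,b)\ge mib\,(b^{m-2}-c^{m-2})\ge\frac m2\,b^{m-3}(b-c).$$

Assume $0<y\le x$. The points $1/i$ cut $[x,x+y]$ into at most $2+y/x^2$ pieces. On each piece, $b-c=(i+1)b-1$ is nonnegative and has slope at least $1/(2x)$. By Cauchy–Schwarz, its integral over $[x,x+y]$ is at least $y^2/(8x+4y/x)\ge y^2/12$. Letting $j\to\infty$, we get
$$F(1,x+y)-F(1,x)\ge\tfrac m{24}x^{m-3}y^2\ge y^{m-1}\ge F(1,y).\qquad\square$$

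### 2.3 Kernels

Let $\Omega,\Omega'$ be atomless measure spaces, each of measure $L$. A kernel $P:\Omega\times\Omega'\to[0,1]$ is *admissible of size $L$* if all its row and column integrals are at most $1$. It is *regular* if they all equal $1$. We identify a kernel with its integral operator, and write $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and $L^1$ norms.

We treat both parities together.

- For even $m$, let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $P$, and put $S(P)=\sum\sigma_i^m$.
- For odd $m$, we require that $\Omega=\Omega'$, that admissible kernels are symmetric, and that partitions agree on the two sides. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the positive eigenvalues, padded with zeros, and put $S(P)=\operatorname{tr}P^m$.

In both cases, an admissible kernel satisfies
$$\sigma_1\le1,\qquad\sum\sigma_i^2\le L,\qquad S(P)\le\sum\sigma_i^m.\tag{3}$$
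Giving each index measure $1/d$ turns the matrix in Theorem 1.1 into an admissible kernel of size $n/d$, with $S(P)=d^{-m}\operatorname{tr}A^m$.

From now on, constants implicit in $O(\cdot)$ are absolute. A term $o(1)$ tends to zero as $m\to\infty$, uniformly in all other parameters.

## 3 Stability lemmas

A *$j$-partition* is a pair of partitions $\Omega=V_0\cup\dots\cup V_j$ and $\Omega'=V'_0\cup\dots\cup V'_j$, where $V_0$ and $V_0'$ may be empty. Put $s_a=|V_a|$, $s_a'=|V_a'|$ and $e_a=\int_{V_a\times V_a'}P$. Its *leak* is
$$\ell=\sum_{a=1}^j(s_a+s_a'-2e_a).$$
The mass of $P$ outside the blocks $V_a\times V_a'$, $0\le a\le j$, is at most $\ell$. Moving a set of measure $t$ between parts changes $\ell$ by $O(t)$. If $s_a,s_a'\ge1/2$ for all $a\ge1$, then $e_a\le\min(s_a,s_a',s_as_a')$ gives
$$\sum_{a\ge1}\big(|s_a-s_a'|+(1-s_a)_++(1-s_a')_+\big)=O(\ell).\tag{4}$$

Our first lemma clusters the spectral embedding, as in the higher-order Cheeger inequality of Lee, Oveis Gharan and Trevisan [10]. In our dense setting the bound is linear and independent of $j$.

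**Lemma 3.1.** *There is $\delta_0>0$ with the following property. If $P$ is admissible of size $L\le j+1$ and $\delta:=\sum_{i\le j}(1-\sigma_i)\le\delta_0$, then there is a $j$-partition with leak $O(\delta)$ and $s_a,s_a'\ge0.8$ for all $a\ge1$.*

*Proof.* We first treat a symmetric admissible kernel $Q$ whose $j$ largest eigenvalues $\alpha_i$ satisfy $\sum(1-\alpha_i)=\delta$. Let $v:\Omega\to\mathbb R^j$ list corresponding orthonormal eigenfunctions. Put $q(x)=1-\int Q(x,y)\,dy$ and
$$c(x)=\int Q(x,y)|v_x-v_y|^2\,dy+q(x)|v_x|^2.$$
Then $\int c\le2\delta$. Bessel's inequality gives $\sum_i\alpha_i^2v_i(x)^2\le1$. Hence $|v|^2\le1+\varphi$ for some $\varphi\ge0$ with $\int\varphi\le2\delta$.

Let $\eta=1/100$, and call $x$ *good* if $c(x)\le\eta^3$. The other points have measure $O(\delta)$. If $x$ is good and $|v_x|>\eta$, then its *ball* $\{y:|v_y-v_x|\le\eta\}$ has measure at least $1-\eta$.

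No set $T$ of measure $2.5$ has an image under $v$ of diameter at most $20\eta$. Indeed, Bessel's inequality gives $|\int_Tv|^2\le|T|$, so we would have $\int_T|v|^2\le1+2.5(20\eta)^2=1.1$. Then
$$j=\int|v|^2\le1.1+(L-2.5)+2\delta<j.$$

Take the origin and the vectors $v_x$ of the good points, and link two of them if their distance is at most $\eta$. Each component has diameter at most $9\eta$. Otherwise a chain contains four vectors that are pairwise more than $2\eta$ apart and lie within $9\eta$ of the first. Three of them have norm greater than $\eta$, and their disjoint balls contradict the previous paragraph.

Let $G_0$ be the set of good points in the component of the origin, and let $G_1,\dots,G_N$ come from the other components. For $a\ge1$, the set $G_a$ contains the good points of some ball, so $0.9\le s_a:=|G_a|\le2.5$.

Put $\ell_a=s_a-\int_{G_a^2}Q$. Different components are more than $\eta$ apart, and $|v|>\eta$ on $G_a$. Hence $\sum\ell_a=O(\delta)$, and therefore $\sum(1-s_a)_+=O(\delta)$.

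We next show that $N\ge j$. For $a\ge1$,
$$\int_{G_a}|v|^2\le1+\frac1{2s_a}\int_{G_a^2}|v_x-v_y|^2\le1+\int_{G_a}c+81\eta^2\big(s_a(s_a-1)+\ell_a\big).$$
The set $G_0$ contributes at most $81\eta^2|G_0|$ to $\int|v|^2$, and the points that are not good contribute $O(\delta)$. Summing gives
$$j\le N+0.03(L-N)+O(\delta).$$
As $L\le j+1$, this forces $N\ge j$. Take $V_a=G_a$ for $1\le a\le j$, and let $V_0$ be the rest.

For odd $m$, apply this to $Q=P$. For even $m$, apply it to $Q=PP^*$, and put $n_a(y)=\int_{V_a}P(x,y)\,dx$. Then
$$\sum_{a\ge1}\ell_a=\sum_{a\ge1}\Big(s_a-\int n_a\Big)+\sum_{a\ge1}\int n_a(1-n_a)=O(\delta),$$
and all terms are nonnegative. The disjoint sets $V_a'=\{n_a>1/2\}$ satisfy $\int|n_a-1_{V_a'}|\le2\int n_a(1-n_a)$. They therefore complete the required partition. $\square$

The next lemma repairs degrees at linear cost.

**Lemma 3.2.** *Let $X,X'$ have measure $s\in[1/2,2]$, and let $0\le\tau\le s/2$. Let $W:X\times X'\to[0,1]$ have row and column integrals $w,w'$ with $\int|w-\tau|+\int|w'-\tau|\le t$. Then some $W':X\times X'\to[0,1]$ has all row and column integrals equal to $\tau$ and satisfies $\|W-W'\|_1=O(t)$. If $W$ is symmetric, so is $W'$.*

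*Proof.* If $\tau\le64t$, take the constant kernel $\tau/s$. Otherwise put
$$W_1=W\min(1,\tau/w(x))\min(1,\tau/w'(y)).$$
Its row and column integrals are $\tau-q(x)$ and $\tau-q'(y)$, where $q,q'\ge0$ each have integral at most $2t$. Put $\xi=q/(s-\tau+q)\le4q$, define $\xi'$ likewise, and let
$$1-W_2=(1-W_1)(1-\xi(x))(1-\xi'(y)).$$
The row and column integrals of $W_2$ are $\tau+f(x)$ and $\tau+f'(y)$, where $0\le f,f'\le8t$. Hence
$$W_3=W_2-\frac{f(x)+f'(y)}s+\frac1{s^2}\int f$$
has the required integrals and takes values in $[-32t,1+32t]$. Finally, take $W'=(1-u)W_3+u\tau/s$ with $u=32ts/\tau$. This takes values in $[0,1]$, and each of the four steps costs $O(t)$ in $L^1$. $\square$

**Lemma 3.3.** *Let $P,P'$ be admissible, with $\|P-P'\|_1\le t$. Let $\Pi,\Pi'$ be orthogonal projections of rank $j$, equal when $m$ is odd, such that $\Pi P'=P'\Pi'$. Put $R=P'(1-\Pi')$, and suppose that $\|R\|+\sqrt t\le\rho\le1$. Then, for $m\geq4$,*
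$$S(P)\le\sum_{i\le j}\sigma_i(P)^m+S(R)+2m^2\rho^{m-3}t.$$

*Proof.* Let $B=(P-P')(1-\Pi')$ for even $m$, and $B=(1-\Pi)(P-P')(1-\Pi)$ for odd $m$. Interlacing, of singular values or eigenvalues respectively, gives
$$S(P)\le\sum_{i\le j}\sigma_i(P)^m+S(R+B).$$
Since $\|B\|_{HS}^2\le t$, Taylor's formula gives
$$S(R+B)\le S(R)+m\langle G,P-P'\rangle+m^2\rho^{m-2}t,$$
where $G=R(R^*R)^{m/2-1}$ or $G=R^{m-1}$, respectively. The rows and columns of $R$ have $L^2$ norm at most $1$. Thus $|G|\le\rho^{m-3}$ pointwise, and the lemma follows. $\square$

## 4 The sharp bound for long cycles

Write $L=k+\theta$, where $k\ge1$ is an integer and $0\le\theta<1$. Call a kernel *split* if it is a direct sum of $k$ regular kernels, of sizes $1+\theta_1,\dots,1+\theta_k$, and one kernel of size $\theta_0$. Here $\theta_a\ge0$ and $\sum_{a=0}^k\theta_a=\theta$.

**Proposition 4.1.** *For all sufficiently large $m$ and every admissible $P$ of size $L\ge1$, some split kernel $P'$ of size $L$ satisfies $S(P')\ge S(P)$.*

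### 4.1 Proof of Proposition 4.1

All-ones blocks give the value $k+\theta^m$, so we may assume that $S(P)>k+\theta^m$. Then $\theta>0$ by (3). Put
$$\varepsilon=1-\theta,\quad\delta=\sum_{i\le k}(1-\sigma_i),\quad t=\sum_{i\le k}(1-\sigma_i^2),\quad y=\sigma_{k+1}^2<1,\quad z=y^{m/2-1}.$$
By (3), we have $\sum_{i>k}\sigma_i^2\le\theta+t$. By convexity,
$$\theta^m+t\,\frac{1-y^{m/2}}{1-y}\le\theta^m+\sum_{i\le k}(1-\sigma_i^m)\le z(\theta+t).$$
Rearranging gives
$$t\le\frac{1-y}{1-z}\,(z\theta-\theta^m).\tag{5}$$
In particular $z\ge\theta^{m-1}$, so $1-y\le3\varepsilon$. Moreover,
$$\frac{1-y}{1-z}=O(1-y+1/m)\qquad\text{and}\qquad z\theta-\theta^m\le\min(z,m\varepsilon).$$
Hence
$$\delta=O(z)\qquad\text{and}\qquad\sum_{i\le k+1}(1-\sigma_i)=O(\varepsilon).\tag{6}$$

**Case 1. $\varepsilon\ge m^{-1/2}$.**

From $y\le\theta+t$ and (5), we get
$$\varepsilon\le\frac{1-y}{1-z}=O(1-y+1/m).$$
Thus $1-y=\Omega(\varepsilon)$, and (6) gives $\delta\le e^{-\Omega(\sqrt m)}$.

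Apply Lemma 3.1 with $j=k$. By (4) and $L\ge k$, we can move measure $O(\delta)$ so that $s_a=s_a'=1+\theta_a\ge1$ for all $a\ge1$. Set $P$ to zero outside the diagonal blocks. For each $a\ge1$, apply Lemma 3.2 to $1-P$ on $V_a\times V_a'$ with $\tau=\theta_a$. This gives a split kernel $P'$ with $\|P-P'\|_1=O(\delta)$.

Let $\Pi,\Pi'$ project onto the spans of the $1_{V_a}$ and the $1_{V_a'}$, for $a\ge1$. Then $R=P'(1-\Pi')$ has norm at most $\theta$, and $S(P')=k+S(R)$. Lemma 3.3 with $\rho=1-\varepsilon/2$ gives
$$S(P)\le k-\delta+S(R)+O\big(m^2e^{-\sqrt m/3}\delta\big)\le S(P').$$

**Case 2. $\varepsilon<m^{-1/2}$.**

Apply Lemma 3.1 with $j=k+1$. By (4) and (6), the parts with index $0$ have measure $O(\varepsilon)$, and we absorb them into another part. We obtain partitions $X_0,\dots,X_k$ and $X_0',\dots,X_k'$ with total leak $O(\varepsilon)$. Their measures satisfy
$$\sum_{a=0}^k(|s_a-1|+|s_a'-1|)=O(\varepsilon).$$

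Put $n_b(x)=\int_{X_b'}P(x,y)\,dy$. Simultaneously move each $x$ with $n_b(x)>0.58$ to $X_b$, and do the same on the other side. This moves measure $O(\varepsilon)$. The estimates above persist, and now
$$n_b(x)\le0.6\qquad\text{for all }x\notin X_b.\tag{7}$$

For $x\in X_a$, put $w(x)=s_a'-n_a(x)$, and define $w'$ likewise on $\Omega'$. Let
$$\iota=\int w=\int w',\qquad h=\delta+\iota.$$
Thus $\iota$ is the mass missing from the diagonal blocks, and $h=O(\varepsilon)$.

*Step 1: a nearby split kernel.* Apply Lemma 3.1 with $j=k$, obtaining parts $V_b,V_b'$. The pairs in $\bigcup_aX_a\times X_a'$ whose ends have different $V$-indices have measure $O(h)$. Hence there is a map $\pi$ such that
$$\sum_a\big(|X_a\setminus V_{\pi(a)}|+|X_a'\setminus V'_{\pi(a)}|\big)=O(h).$$
Every $b\ge1$ is a value of $\pi$. After relabelling, $\pi(a)=a$ for $a\ge1$, and $\pi(0)\in\{0,1\}$.

Merging the $X_a$ according to $\pi$ gives a $k$-partition with leak $O(h)$. For the indices $a\ge1$ that are not merged, the identity
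$$s_a(1-s_a')=(s_a-e_a)-\int_{X_a}w$$
and its transpose give $\sum(|s_a-1|+|s_a'-1|)=O(h)$.

If $\pi(0)=0$, move measure $O(h)$ so that the parts have sizes $\theta,1,\dots,1$ on both sides. Let $P'$ be $1$ on the diagonal blocks and $0$ elsewhere.

Suppose that $\pi(0)=1$. Both $s_0+s_1$ and $s_0'+s_1'$ equal $1+\theta+O(h)$. On $X_0\times X_1'$, the row integrals of $P$ are within $O(h)$ of $1-s_0'$ in $L^1$. The column integrals are within $O(h)$ of $1-s_1$. Counting the mass of this block in two ways gives
$$s_0(s_1'-\theta)=s_1'(s_0-\theta)+O(h).$$
Thus $s_1'=s_0+O(h)$, and $s_0\ge\theta-O(h)$ because the mass is nonnegative. The same holds with $0$ and $1$ exchanged.

We can therefore move measure $O(h)$ to obtain sizes
$$\tilde s_0=\tilde s_1'\ge\theta,\qquad\tilde s_1=\tilde s_0'\ge\theta,\qquad\tilde s_0+\tilde s_1=1+\theta,$$
with all other sizes equal to $1$. Let $P'$ be $1$ on the diagonal blocks. On the blocks $(0,1)$ and $(1,0)$, use Lemma 3.2 to make all row and column integrals equal to $\tilde s_0-\theta$ and $\tilde s_1-\theta$, respectively. For odd $m$, take the second block to be the transpose of the first. Let $P'$ vanish elsewhere.

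In both cases $P'$ is split, and $\|P-P'\|_1=O(h)$. Each block of $P'$ has constant row and column integrals. On the step functions of the moved partitions, $P'$ has singular values $1,\dots,1,\theta$, and these are eigenvalues when $m$ is odd. Indeed, in the second case, the two merged parts give the matrix
$$\begin{pmatrix}\sqrt{\tilde s_0\tilde s_1}&\tilde s_0-\theta\\ \tilde s_1-\theta&\sqrt{\tilde s_0\tilde s_1}\end{pmatrix},$$
which has norm $1$ and determinant $\theta$.

On the orthogonal complement of the step functions, $P'$ has norm at most $\varepsilon$. Lemma 3.3 with $j=k+1$ and $\rho=O(\sqrt\varepsilon)$ gives
$$S(P)-S(P')\le\sum_{i\le k+1}\sigma_i^m-k-\theta^m+2^{-m}\varepsilon h.\tag{8}$$

*Step 2: the sum of the leading values.* We claim that
$$\sum_{i\le k+1}\sigma_i\le L-\iota/10+O(\varepsilon h).\tag{9}$$
It suffices to prove this for singular values. Let $\Pi,\Pi'$ project onto the step functions of the unmoved partitions $X_a,X_a'$. Let $M$ be the matrix of $\Pi P\Pi'$ in the bases of normalized indicators, and put
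$$\Gamma=(1-\Pi)P\Pi',\qquad\Gamma'=(1-\Pi')P^*\Pi.$$
We have $\|M-I\|_{HS}=O(\varepsilon)$ and $\|P-\Pi P\Pi'\|=O(\sqrt\varepsilon)$.

We use a standard quadratic residual bound (compare [13]). For $g>0$,
$$\begin{pmatrix}T_1&G^*\\G&T_2\end{pmatrix}\preceq(T_1+G^*G/g)\oplus(T_2+g).$$
Apply this to $\left(\begin{smallmatrix}0&P\\P^*&0\end{smallmatrix}\right)$. Take $T_1$ to act on the span of the vectors $(u_i,v_i)/\sqrt2$, where $u_i,v_i$ are the singular vectors of $M$. Then $T_1\succeq1-o(1)$ and $T_2\preceq o(1)$. With $g=0.99$, we get
$$\sum_{i\le k+1}\sigma_i\le\|M\|_*+\frac{\|\Gamma\|_{HS}^2+\|\Gamma'\|_{HS}^2}{1.98},\tag{10}$$
where $\|M\|_*$ is the sum of the singular values of $M$.

Let $M'$ be the corresponding matrix of $P'$ for the moved partitions. Then $\|M'\|_*=L$ and $\|M-M'\|_{HS}=O(h)$. The orthogonal factor $H$ in the polar decomposition of $M$ satisfies $\|H-I\|_{HS}=O(\varepsilon)$. Hence
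$$\|M\|_*=\langle H,M\rangle\le L+\operatorname{tr}(M-M')+O(\varepsilon h).$$
Now
$$\operatorname{tr}M=\sum_a\sqrt{s_as_a'}-(1+o(1))\iota,\qquad\operatorname{tr}M'=\sum_a\sqrt{\tilde s_a\tilde s_a'}.$$
All partial derivatives of $\sum_a\sqrt{s_as_a'}$ are $\frac12+O(\varepsilon)$, and moving points preserves the total measure on each side. The two sums therefore differ by $O(\varepsilon h)$. Thus
$$\|M\|_*\le L-(1-o(1))\iota+O(\varepsilon h).\tag{11}$$

To bound $\Gamma$, let $\nu_{ab}$ be the row integral of $P'$ on its block $(a,b)$. We have $\sum_{b\ne a}\nu_{ab}\le\varepsilon$. For $x\in X_a$, put
$$f(x)=\sum_{b\ne a}|n_b(x)-\nu_{ab}|,\qquad I(x)=w(x)^2+\sum_{b\ne a}(n_b(x)-\nu_{ab})^2.$$
The mean minimizes the squared deviation on each part, so $\|\Gamma\|_{HS}^2\le(1+o(1))\int I$. Step 1 gives $\int f=O(h)$.

Since the row integrals of $P$ are at most $1$, we have $f\le w+O(\varepsilon)$. Hence $f^2\le w^2+O(\varepsilon f)$. Let $Z=\{w>0.01\}$. Outside $Z$, we get
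$$I\le0.02w+O(\varepsilon f).$$
On $Z$, (7) gives
$$I\le w^2+0.6f\le1.7w.$$
The same bounds hold for $\Gamma'$, with $Z'=\{w'>0.01\}$.

A missing pair is counted from both ends only if it lies in $Z\times Z'$. Since $|Z|,|Z'|\le100\iota$,
$$\int_Zw+\int_{Z'}w'\le\iota+|Z||Z'|=(1+o(1))\iota.$$
Consequently,
$$\|\Gamma\|_{HS}^2+\|\Gamma'\|_{HS}^2\le1.75\,\iota+O(\varepsilon h).$$
Together with (10) and (11), this proves (9).

*Step 3: convexity.* Put $t_i=1-\sigma_i$ and $T=\sum_{i\le k+1}t_i$. By (6) and (9),
$$T=O(\varepsilon),\qquad T\ge\varepsilon+\iota/10-O(\varepsilon h)\ge\varepsilon/2.$$
The function $\psi(u)=1-(1-u)^m$ satisfies
$$\psi(u)+\psi(u')-\psi(u+u')\ge m(m-1)(1-T)^{m-2}uu'$$
whenever $u,u'\ge0$ and $u+u'\le T$. Every $t_i$ is at most $t_{k+1}=T-\delta$, so $\sum_{i<i'}t_it_{i'}\ge T\delta/2$. Therefore
$$\sum_{i\le k+1}\sigma_i^m\le k+(1-T)^m-\tfrac12m(m-1)(1-T)^{m-2}T\delta.$$
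By convexity, $(1-T)^m\le\theta^m-m(1-T)^{m-1}(T-\varepsilon)$. It follows that
$$\sum_{i\le k+1}\sigma_i^m-k-\theta^m\le-m(1-T)^{m-1}\Big(\frac\iota{10}+\frac{(m-1)\varepsilon\delta}4-O(\varepsilon h)\Big).$$
As $h=\delta+\iota$, the right side is at most $-2^{-m}\varepsilon h$ for large $m$. Now (8) gives $S(P)\le S(P')$. $\square$

### 4.2 Proof of Theorem 1.1

Sharpness was shown in Example 2.3. By Proposition 4.1, it suffices to bound $S$ on split kernels.

The block of size $\theta_0$ contributes at most $\theta_0^m$. A regular block of size $1+\theta_a$ has the form $J-W$, where $W\ge0$ has all row and column integrals equal to $\theta_a$. On functions orthogonal to the constants, this block acts as $-W$.

If $m$ is odd, the block contributes
$$1+\theta_a^m-\operatorname{tr}W^m\le1+\theta_a^m.$$
So $S(P)\le k+\sum_a\theta_a^m\le k+\theta^m$, as required.

Suppose that $m$ is even. Let $D$ be the supremum of $S(P)-F(L,1)$ over all admissible kernels of all sizes $L\ge1$. By (3), $0\le D\le1$.

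If $\theta_a>0$, dividing the measure by $\theta_a$ turns $W$ into a regular kernel of size $1+1/\theta_a$. The block therefore contributes
$$1-\theta_a^m+S(W)\le1-\theta_a^m+\theta_a^m\big(F(1+1/\theta_a,1)+D\big)=1+F(1,\theta_a)+\theta_a^mD.$$
This bound also holds when $\theta_a=0$. Since $\theta_0^m\le F(1,\theta_0)$, Lemma 2.5 gives
$$S(P)\le k+F(1,\theta)+\theta^mD=F(L,1)+\theta^mD.$$
By (3), we also have $S(P)-F(L,1)\le\theta-\theta^m\le m(1-\theta)$. Hence
$$D\le\sup_{0\le\theta<1}\min\{\theta^mD,\ m(1-\theta)\},$$
which forces $D=0$. Multiplying by $d^m$ completes the proof. $\square$

## 5 Supersaturation for odd cycles

Throughout this section, put $U=J-A$.

**Proof of Theorem 1.2(2).** The matrix $U$ has row sums at most $d$. The function $x^m+(n-x)^m$ is increasing for $x\ge n/2$. By Theorems 2.2 and 1.1,
$$\operatorname{tr}A^m\ge(n-d)^m+d^m-\operatorname{tr}U^m\ge(n-d)^m-(k-1)d^m-r^m.\qquad\square$$

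**Proof of Theorem 1.2(1).** A graph that is not complete has minimum degree at least $a(G)$ [6]. So in all cases $U$ has row sums at most $d$.

Give each vertex measure $1/d$, and regard $A$ and $U$ as kernels of size $L=n/d=k+\theta\ge2$. Let $u(x)$ be the row integral of $U$, and put
$$q=1-u\ge0,\qquad Q=\int q.$$
The Laplacian of the complement of $G$ has largest eigenvalue $n-a(G)\le d$. In our normalization, this says that $U+q\succeq0$, where $q$ acts by multiplication.

Let $U_-\succeq0$ be the negative part of $U$. Since $U_-^2(x,x)\le U^2(x,x)\le1$,
$$\operatorname{tr}U_-^3\le\operatorname{tr}(qU_-^2)\le Q.\tag{12}$$
Expanding the cube and using $u^2\ge1-2q$ gives
$$\operatorname{tr}A^3+\operatorname{tr}U^3=L^3-3L\int u+3\int u^2\ge(L-1)^3+1+3(L-2)Q.$$
Together with (1), this proves the case $m=3$. From now on, let $m\ge5$.

Let $\lambda\ge L-1+Q/L$ be the largest eigenvalue of $A$, and let $-b_i$ be the others. Put
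$$X=\lambda^3-(L-1)^3\ge\tfrac32Q,\qquad Y=\lambda^m-(L-1)^m\ge\tfrac m3X.$$
We must show that
$$\sum b_i^m\le k-1+\theta^m+Y.\tag{13}$$

By interlacing, $|b_i|\le1$ and $\sum_{b_i<0}|b_i|^3\le\operatorname{tr}U_-^3$. The cubic identity above, (1) and (12) now give
$$\sum_{b_i>0}b_i^3\le k-1+\theta^3+X+(7-3L)Q.$$
By convexity, $\sum b_i^m\le\Psi\big(\sum_{b_i>0}b_i^3\big)$, where
$$\Psi(t)=\lfloor t\rfloor+(t-\lfloor t\rfloor)^{m/3}.$$
The function $\Psi$ is increasing and has slope at most $m/3$. If $L\ge7/3$, then (13) follows.

It remains to consider $k=2$ and $\theta<1/3$. If $Y\ge\theta$, then
$$\sum b_i^m\le\sum b_i^2\le L\lambda-\lambda^2\le L-1\le1+Y.$$
If $Y<\theta$, then $X+(7-3L)Q\le\frac53X\le Y<\frac13$. The slope of $\Psi$ on $[1,1+\frac{10}{27}]$ is at most $m/5$. Hence
$$\sum b_i^m\le1+\theta^m+\frac m5\cdot\frac53X\le1+\theta^m+Y.$$
This proves (13) in all cases. $\square$

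## 6 Concluding remarks

We have determined the maximum number of long closed walks at every maximum degree, and the asymptotically minimum number of long odd cycles at every linear minimum degree. Under a bound on the algebraic connectivity, the latter result holds for every odd length. We close with two questions.

**Short cycles.** The odd bound in Theorem 1.1 holds for $m=3$ by Chase's theorem. In our proof, the assumption that $m$ is large first enters when we force $k$ singular values to be close to $1$.

**Problem 6.1.** *Does Theorem 1.1 hold for every $m\ge3$?*

A positive answer for $m=5$ would give the minimum density of $C_5$ in regular graphs at every degree.

**The spectral radius.** In Theorem 1.1, the maximum degree bounds every eigenvalue and also limits how the components can be packed. A bound on $\lambda(G)$ alone permits irregular components, and Lemma 3.2 no longer applies to them.

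**Problem 6.2.** *For long cycles and $\gamma\in(0,1)$, determine the maximum density of $C_m$ in graphs with $\lambda(G)\le\gamma n$.*

## References

[1] P. Bennett, A. Dudek, B. Lidický, O. Pikhurko, Minimizing the number of 5-cycles in graphs with given edge-density, *Combin. Probab. Comput.* 29 (2020).

[2] B. Bollobás, V. Nikiforov, Cliques and the spectral radius, *J. Combin. Theory Ser. B* 97 (2007).

[3] Z. Chase, The maximum number of triangles in a graph of given maximum degree, *Adv. Comb.* (2020).

[4] H. Chen, Y. Li, Optimal spectral supersaturation for cliques and odd cycles, arXiv:2610.06038.

[5] L. Fang, Y. Li, H. Lin, J. Ma, Spectral supersaturation for color-critical graphs, arXiv:2512.22482.

[6] M. Fiedler, Algebraic connectivity of graphs, *Czechoslovak Math. J.* 23 (1973).

[7] W. Gan, P.-S. Loh, B. Sudakov, Maximizing the number of independent sets of a fixed size, *Combin. Probab. Comput.* 24 (2015).

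[8] S. Im, T. Kim, H. Yang, Goodman-type lower bounds for odd cycles I: The dense regime, arXiv:2610.18277.

[9] J. S. Kim, J. Lee, Extended commonality of paths and cycles via Schur convexity, *J. Combin. Theory Ser. B* 166 (2024).

[10] J. R. Lee, S. Oveis Gharan, L. Trevisan, Multiway spectral partitioning and higher-order Cheeger inequalities, *J. ACM* 61 (2014).

[11] A. Lo, Cliques in graphs with bounded minimum degree, *Combin. Probab. Comput.* 21 (2012).

[12] L. Lovász, B. Szegedy, Finitely forcible graphons, *J. Combin. Theory Ser. B* 101 (2011).

[13] R. Mathias, Quadratic residual bounds for the Hermitian eigenvalue problem, *SIAM J. Matrix Anal. Appl.* 19 (1998).

[14] D. Mubayi, Counting substructures I: color critical graphs, *Adv. Math.* 225 (2010).

[15] V. Nikiforov, The number of cliques in graphs of given order and size, *Trans. Amer. Math. Soc.* 363 (2011).

[16] B. Ning, M. Zhai, Counting substructures and eigenvalues I: triangles, *European J. Combin.* 110 (2023).

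[17] O. Pikhurko, Z. B. Yilma, Supersaturation problem for color-critical graphs, *J. Combin. Theory Ser. B* 123 (2017).

[18] A. Razborov, On the minimal density of triangles in graphs, *Combin. Probab. Comput.* 17 (2008).

[19] C. Reiher, The clique density theorem, *Ann. of Math.* 184 (2016).
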